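\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\z}{{\rm z}}
\newcommand{\ax}{{\rm a}}
\newcommand{\eL}{\varepsilon_{\rm L}}
\newcommand{\eR}{\varepsilon_{\rm R}}
\newcommand{\mL}{\mu_{\rm L}}
\newcommand{\mR}{\mu_{\rm R}}
\newcommand{\LL}{\hat{\cal L}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Exact Current and $\eta$-Pairing Order in the Steady State of an Open Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the thermodynamic limit of the steady state of a Hubbard chain placed
between a particle source and a sink, for any nonzero interaction, any two rates and any two
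boundary potentials. The current decays as the inverse square of the length, with a prefactor found
in closed form. All bulk correlation functions converge to those of an $\eta$-paired condensate with
off-diagonal long-range order. The density profile is a Jacobi elliptic function, which reduces to
the previously announced cosine only under one condition on the couplings. We also prove the
conjectured commutativity of the associated transfer operators, and give exact steady states for two
drivings with a superconducting boundary.
\end{abstract}

\maketitle

The one-dimensional Hubbard model is one of the few systems of interacting electrons for which exact
statements can be made. It is solvable by Bethe ansatz \cite{lieb} and has a Yang--Baxter structure
\cite{shastry}. Its pseudospin symmetry produces the $\eta$-paired eigenstates of Yang \cite{yang},
which have off-diagonal long-range order but lie high in the spectrum. Dissipative schemes for
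reaching such order use, for example, spin dephasing in the bulk \cite{tindall} or engineered pair
jump operators \cite{zhang}.

A much simpler way to drive the chain is to inject single electrons at one end and remove them at
the other. For the Heisenberg chain the corresponding nonequilibrium steady state (NESS) is known,
and so are its asymptotic current and profile \cite{xxz,review}. For the Hubbard chain of $n$ sites,
simulations indicated a current of order $n^{-2}$ and a cosine density profile \cite{pz}. Prosen
\cite{prosen} then found the NESS for equal rates as a sum over walks on a graph, with a
computer-assisted proof. Popkov and Prosen \cite{pp} factorized this solution and extended it to
unequal rates and boundary potentials. They announced the $n^{-2}$ law and the cosine profile as
universal, deferring the details, and conjectured that their two-parameter transfer operators commute
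(see also Ref.~\cite{bp}). To our knowledge, no proof of these statements has appeared, and neither
the prefactor of the current nor the limiting correlations have been found.

In this Letter we settle these questions for the whole family of Ref.~\cite{pp}. The $n^{-2}$ law and
the commutativity hold. The cosine profile fails for generic boundary potentials. The bulk turns out
to be fully $\eta$-paired, although the reservoirs act on single electrons. We also enlarge the class
of solved drivings by the Hubbard counterparts of the twisted reservoirs \cite{kps} and of the
one-end driving \cite{yao} known for spin chains.

Several ingredients come from earlier work. The splitting of the Lax operator into a free-fermion
vertex and an auxiliary factor follows Refs.~\cite{shastry,pp}, and our choice of auxiliary space was
suggested by the bound-state representations of $\mathfrak{su}(2|2)$ \cite{beisert}. The stationarity
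criterion is a form of those in Refs.~\cite{xxz,absorber}. Obtaining a ratio limit from local
modifications of walks is an idea of Kesten \cite{kesten}.

We consider $n\ge2$ sites with fermions $c_{\sigma,j}$, $\sigma\in\{\uparrow,\downarrow\}$, and the
Hamiltonian
\be
H=H_0+\mL(N_1-1)+\mR(N_n-1),\qquad
H_0=\ii\sum_{j=1}^{n-1}\sum_\sigma
\bigl(c^\dagger_{\sigma,j}c_{\sigma,j+1}-c^\dagger_{\sigma,j+1}c_{\sigma,j}\bigr)
+\frac u4\sum_{j=1}^n\Pi_j .
\label{H}
\ee
Here $u\ne0$ and $\mu_{\rm L,R}$ are real, $N_j=\sum_\sigma c^\dagger_{\sigma,j}c_{\sigma,j}$,
$N=\sum_jN_j$ and $\Pi_j=(-1)^{N_j}$. This is the standard Hubbard Hamiltonian after the gauge
transformation $c_{\sigma,j}\to(-\ii)^jc_{\sigma,j}$, which removes the staggering from the pseudospin
$\eta^+_j=c^\dagger_{\uparrow,j}c^\dagger_{\downarrow,j}=(\eta_j^-)^\dagger$, $\eta^\z_j=(N_j-1)/2$.
The states of a site are labelled $0,\uparrow,\downarrow,2$. The NESS $\rho_\infty$ is the density
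operator annihilated by
\be
\LL\rho=-\ii[H,\rho]+\sum_l\Bigl(L_l\rho L_l^\dagger-\tfrac12\{L_l^\dagger L_l,\rho\}\Bigr),\qquad
\{L_l\}=\{\sqrt{\eL}\,c^\dagger_{\sigma,1},\ \sqrt{\eR}\,c_{\sigma,n}\},
\label{lind}
\ee
with $\eL,\eR>0$. Its particle current is $J_n=\eL\ave{2-N_1}$. We put
\be
p=\mL+\tfrac\ii2\eL,\qquad q=\mR-\tfrac\ii2\eR,\qquad \zeta=\eL/\eR,\qquad m=\zeta\,|q/p|,
\label{pq}
\ee
and define an increasing function $\varphi:[0,1]\to[0,\pi/2]$, a Jacobi amplitude, by
\be
\int_0^{\varphi(x)}\frac{\dd\phi}{\sqrt{\cos^2\phi+m^2\sin^2\phi}}=Kx,\qquad
K=\int_0^{\pi/2}\frac{\dd\phi}{\sqrt{\cos^2\phi+m^2\sin^2\phi}}.
\label{phi}
\ee

The following construction makes sense for any two distinct nonzero complex numbers $p,q$. Choose
$\theta\in\mathbb C$ with $\cos^2\theta=p/q$, and set
\be
t=\cos\theta,\quad r=\sin\theta,\quad \omega=-\frac{\ii t}{p},\quad g=-\frac{\ii ut}{2r^2},\quad
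M=\frac{\omega-\omega^{-1}}{2g}=\frac{(q-q^{-1})-(p-p^{-1})}{u}.
\label{pars}
\ee
Note that $M$ is not real when ${\rm Im}\,p>0>{\rm Im}\,q$. The auxiliary space consists of one extra
Hubbard site ``a'', with fermions $f_\sigma$ anticommuting with the physical ones, and of a complex
spin with basis $\ket k$, $k\ge0$:
\be
s^\z\ket k=\bigl(k-\tfrac{M-1}2\bigr)\ket k,\qquad s^+\ket k=(k+1)\ket{k+1},\qquad
s^-\ket k=(M-k)\ket{k-1},\qquad \ket{-1}:=0 .
\ee
Its basis vectors are $\ket{\nu,k}$, and $\ket v=\ket{0,0}$. With $P=(1+\Pi_\ax)/2$ and
$W=P+4\eta^\z_\ax s^\z+2\eta_\ax^+s^-+2\eta_\ax^-s^+$, let
\be
G_j=\exp\Bigl[\theta\sum_\sigma(f_\sigma^\dagger c_{\sigma,j}-c^\dagger_{\sigma,j}f_\sigma)\Bigr],\qquad
X=1-P+\frac{\omega+\omega^{-1}}2P+gW,\qquad T=G_1XG_2\cdots XG_n .
\label{GX}
\ee
For an auxiliary vector $\ket R$ of even fermion parity we write $\Omega_R=\bra vT\ket R$. Only
finitely many components of $\ket R$ contribute, so it may be a formal series. Finally,
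$\Omega=\Omega_v$, $\hat\Omega(p,q)=\omega^{1-n}t^{-N}\Omega$ and $\hat\Omega(p,p):=1$.

Our results are collected in one statement.

\medskip\noindent
{\bf Theorem:} (a) The unique NESS of (\ref{H},\ref{lind}) is $\rho_\infty\propto S_nS_n^\dagger$
with $S_n=\Omega\,m^{N/2}$, and its current obeys
\be
\lim_{n\to\infty}n^2J_n=\frac{2mK^2}{u^2}\;\frac{\eL(1+|q|^2)+\eR(1+|p|^2)}{|pq|}.
\label{current}
\ee

(b) Let $O$ be a fixed operator on $s$ sites, placed on $j_1<\dots<j_s$, where $j_i/n\to x_i\in(0,1)$.
The $x_i$ need not be distinct. Then
\be
\lim_{n\to\infty}\ave O=\int_0^{2\pi}\frac{\dd\vartheta}{2\pi}\bra{\Psi_\vartheta}O\ket{\Psi_\vartheta},
\qquad
\ket{\Psi_\vartheta}=\bigotimes_{i=1}^s
\Bigl(\sin\varphi(x_i)\ket0+e^{\ii\vartheta}\cos\varphi(x_i)\ket2\Bigr).
\label{state}
\ee

(c) For every $n$ and all nonzero complex $p,q,p',q'$,
\be
\hat\Omega(p,q)\,\hat\Omega(p',q')=\hat\Omega(p',q')\,\hat\Omega(p,q)=\hat\Omega(p,q')\,\hat\Omega(p',q).
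\label{group}
\ee

(d) The unique NESS is proportional to $\Omega_R\Omega_R^\dagger$ in the following two cases.

{\em Twisted sink.} Let $m=1$, which holds for arbitrary rates if $\mL=\mR=0$, and let $z\in\mathbb C$.
In the jump operators and in the $\mR$ term, replace $c_{\uparrow,n}$ and $c_{\downarrow,n}$ by
$d_\uparrow=(c_{\uparrow,n}-zc^\dagger_{\downarrow,n})/\sqrt{1+|z|^2}$ and
$d_\downarrow=(c_{\downarrow,n}+zc^\dagger_{\uparrow,n})/\sqrt{1+|z|^2}$. Then
$\ket R=e^{z(\eta^+_\ax+s^+)}\ket v$.

{\em Pairing field.} Let $\eR=0$ and add $\Delta\eta_n^++\bar\Delta\eta_n^-$ to $H$, with $\Delta\ne0$.
Then one takes $p$ from (\ref{pq}), $q=-p$, $t=\ii$, and
$\ket R=\sum_k(R_k\ket{0,k}+R_k'\ket{2,k})$, where $R_0=1$ and
\be
\begin{aligned}
\bar\Delta R'_k&=(p+\mR+uk/2)R_k-(uk/2)R'_{k-1}, && k\ge0,\\
(u/2)(k-M)R_k&=\Delta R_{k-1}+(\mR-p^{-1}+uk/2)R'_{k-1}, && k\ge1 .
\end{aligned}
\label{rec}
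\ee

\medskip\noindent
{\bf Proof:} We first verify the steady states in (a) and (d), then derive the limits
(\ref{current}) and (\ref{state}), and finally prove (c).

The operator $W$ vanishes on odd states, and $W\ket v=M\ket v$. In the basis
$(\ket{0,k},\ket{2,k-1})$,
\be
W=\begin{pmatrix}M-2k&2k\\2(M-k)&2k-M\end{pmatrix},\qquad
X=\begin{pmatrix}\omega-2gk&2gk\\2g(M-k)&\omega^{-1}+2gk\end{pmatrix}.
\label{Xk}
\ee
Hence $W^2=M^2P$, and $X^{-1}$ is obtained from (\ref{GX}) by reversing the sign of $gW$. Also
$X\ket v=\omega\ket v$ and $\bra vX=\omega\bra v$.

Let $\gamma_j^\alpha$, $\alpha=1,\dots,4$, be the Majorana operators $c+c^\dagger$ and
$\ii(c^\dagger-c)$ of the two species at site $j$, and let $a^\alpha$ be those of the auxiliary site.
The hopping on a bond is $h_{j,j+1}=\frac\ii2\sum_\alpha\gamma^\alpha_j\gamma^\alpha_{j+1}$. The vertex
$G_j=\prod_\alpha(\cos\frac\theta2+a^\alpha\gamma_j^\alpha\sin\frac\theta2)$ rotates $a^\alpha$ and
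$\gamma_j^\alpha$ into each other, which can be written as
\be
r\,G_j\gamma_j^\alpha=a^\alpha G_j-t\,G_ja^\alpha,\qquad
r\,\gamma_j^\alpha G_j=t\,a^\alpha G_j-G_ja^\alpha .
\label{rot}
\ee
Insert this into
$(\gamma_1^\alpha G_1)X(\gamma_2^\alpha G_2)-(G_1\gamma_1^\alpha)X(G_2\gamma_2^\alpha)$. The terms
linear in $t$ cancel, leaving $G_1a^\alpha XG_2a^\alpha-a^\alpha G_1Xa^\alpha G_2$. Thus
\be
[h_{1,2},G_1XG_2]=\ii(G_1XF_2-F_1'XG_2),\qquad
F_j=\tfrac12\sum_\alpha X^{-1}a^\alpha XG_ja^\alpha,\quad
F'_j=\tfrac12\sum_\alpha a^\alpha G_jXa^\alpha X^{-1}.
\label{bond}
\ee
Since $a^\alpha$ exchanges even and odd states,
$X^{\pm1}a^\alpha X^{\mp1}=\frac12(\omega+\omega^{-1})a^\alpha\pm g[W,a^\alpha]$. Therefore
\be
F_j-F_j'=-\frac g2\sum_\alpha\bigl([W,a^\alpha]G_ja^\alpha+a^\alpha G_j[W,a^\alpha]\bigr)
=-g[\Pi_\ax,\tilde G_j],\qquad \tilde G_j:=\tfrac12\sum_\alpha a^\alpha G_ja^\alpha .
\label{FF}
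\ee
The second equality uses $[P,a^\alpha]=\Pi_\ax a^\alpha$. The rest of $W$ drops out, because
commutation with a component of $\eta_\ax$ acts on the $a^\alpha$ by an antisymmetric matrix, and the
complex spin commutes with $a^\alpha$ and $G_j$.

Let $G^{(k)}$ be the part of $G_j$ of degree $k$ in the four commuting operators
$a^\alpha\gamma_j^\alpha$. Then $\tilde G_j=\sum_k(2-k)G^{(k)}$. These four operators square to $-1$
and their product is $\Pi_\ax\Pi_j$, so
\[
\Pi_\ax\Pi_jG^{(1)}=-\frac{1+t}{1-t}G^{(3)},\qquad \Pi_\ax\Pi_jG^{(3)}=-\frac{1-t}{1+t}G^{(1)}.
\]
Only odd $k$ contribute to commutators with the parities. Comparing coefficients gives
$2[\Pi_\ax,\tilde G_j]=(t+t^{-1})[\Pi_\ax,G_j]+(r^2/t)[\Pi_j,G_j]$. With $g$ from (\ref{pars}),
\be
\ii(F_j-F_j')+\tfrac u4[\Pi_j,G_j]=-\tfrac\ii2g(t+t^{-1})[\Pi_\ax,G_j].
\label{site}
\ee
Summed along the chain, the right-hand sides give a multiple of $[\Pi_\ax,T]$, which vanishes between
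even auxiliary vectors. Only the two ends are left:
\be
[H_0,\Omega_R]=-\ii\omega^{-1}\bra v\tilde G_1XG_2\cdots XG_n\ket R
+\ii\bra vG_1X\cdots G_{n-1}X\tilde G_nX^{-1}\ket R .
\label{ends}
\ee

To evaluate them, note that
$\tilde G=\sum_\sigma(f_\sigma Gf_\sigma^\dagger+f_\sigma^\dagger Gf_\sigma)$ and that $G$ is a product
over the two species. For one species it fixes the empty and the full state, and acts on one-particle
states by $c^\dagger\to tc^\dagger+rf^\dagger$, $f^\dagger\to tf^\dagger-rc^\dagger$. Testing on these
states, with $\ket0$ the vacuum of $f$, we get
\be
\bra0fGf^\dagger=\bra0\bigl(t\,cc^\dagger G+t^{-1}Gc^\dagger c\bigr),\qquad
fGf^\dagger\ket0=\bigl(t\,Gcc^\dagger+t^{-1}c^\dagger c\,G\bigr)\ket0 .
\label{one}
\ee
Equation (\ref{rot}) also gives $\bra0Gc^\dagger=t\bra0c^\dagger G$ and $c\,G\ket0=t\,Gc\ket0$.

For any complex linear combination $B$ of $\eta^\pm,\eta^\z$ and any even state $\ket\psi$ of the
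auxiliary site, it follows that
\be
\bigl[(t+t^{-1})G_n-\tilde G_n\bigr]B_\ax\ket\psi=\bigl(t^{-1}B_nG_n-t\,G_nB_n\bigr)\ket\psi .
\label{cov}
\ee
Indeed, the preceding relations prove (\ref{cov}) for $\ket\psi=\ket0$ with $B=\eta^\z$ or $B=\eta^-$.
The identity is bilinear in $(B,\psi)$ and covariant under joint pseudospin rotations, and these two
pairs generate the representation $1\otimes\frac12=\frac32\oplus\frac12$.

Suppose now that $X^{-1}\ket R=-\ii tB_\ax\ket R$. Using $p=-\ii t/\omega$ and $q=-\ii/(t\omega)$,
Eqs.~(\ref{ends})--(\ref{cov}) combine to
\be
(H_0+2p\eta_1^\z+B_n)\,\Omega_R-\Omega_R\,(H_0+2q\eta_1^\z+t^2B_n)
=\ii(t+t^{-1})\bra vT(X^{-1}-\omega^{-1})\ket R .
\label{inter}
\ee
In all three cases of the theorem the hypothesis holds and the right-hand side vanishes. In (a) take
$R=v$ and $B=2q\eta^\z$. For the twisted sink take $B=q(\sum_\sigma d_\sigma^\dagger d_\sigma-1)$. Here
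$X\ket R=\omega\ket R$, because $X$ commutes with $\eta_\ax^++s^+$, and the auxiliary copies of the
$d_\sigma$ annihilate $\ket R$. For the pairing field take
$B=2\mR\eta^\z+\Delta\eta^++\bar\Delta\eta^-$. Then $t+t^{-1}=0$, $g=u/4$ and $\omega=1/p$. By
(\ref{Xk}) the hypothesis is exactly (\ref{rec}), which is solvable since $M$ is not real.

Put $H_{\rm eff}=H-\frac\ii2\sum_lL_l^\dagger L_l$. If an operator $S$ satisfies $H_{\rm eff}S=SH'$ and
$L_lS=SL'_l$, then
\be
\LL(SS^\dagger)=S\Bigl[-\ii(H'-H'^\dagger)+\sum_lL_l'L_l'^\dagger\Bigr]S^\dagger .
\label{crit}
\ee
In each case $H_{\rm eff}=H_0+2p\eta_1^\z+B_n-\frac\ii2(\eL+\eR)$, so (\ref{inter}) supplies $H'$. In
(a) this gives $-\ii(H'-H'^\dagger)=-\eR N_1-\eL(2-N_n)$. Moreover
$c^\dagger_{\sigma,1}S_n=(t\sqrt m)^{-1}S_nc^\dagger_{\sigma,1}$ and
$c_{\sigma,n}S_n=t\sqrt m\,S_nc_{\sigma,n}$. Since $|t|^2m=\zeta$, the bracket in (\ref{crit})
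vanishes. The twisted sink is the same computation with $m=1$, because (\ref{rot}) gives
$d_\sigma\Omega_R=t\,\Omega_Rd_\sigma$. For the pairing field the two terms of the bracket are
$\mp\eL N_1$.

The operator $\Omega$ moves particles only to the left and has diagonal $\omega^{n-1}t^N$, while
$\Omega_R-\Omega$ raises $N$. All three steady states are therefore invertible. In finite dimension an
invertible steady state is the only one if $H,L_l,L_l^\dagger$ generate the full operator algebra
\cite{frigerio}. They do, since $[H,c_{\sigma,j}]$ equals $-\ii c_{\sigma,j+1}$ plus operators on sites
$\le j$, for $j<n$. This proves (d) and the first claim of (a).

\medskip
Next we reduce the current to the partition function $Z_n=\tr S_nS_n^\dagger$. Let $Z_n'$ be the same
quantity with $\bra v$ replaced by $\bra{\uparrow,0}$, or equivalently by $\bra{\downarrow,0}$. For one
species, sum the squared moduli of the entries of $G$ over the physical indices, with weight $m$ for an
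incoming particle. This gives a matrix in the occupation of $f$, with
\[
\tau_{00}=1+\zeta,\qquad \tau_{01}=|r|^2,\qquad \tau_{10}=m|r|^2,\qquad \tau_{11}=|t|^2+m .
\]
Let $h_n=\ave{c_{\uparrow,1}c^\dagger_{\uparrow,1}}$, so that $J_n=2\eL h_n$. Splitting off the first
site gives
\[
h_nZ_n=\tau_{00}|\omega|^2Z_{n-1}+\tau_{01}Z'_{n-1},\qquad
Z_n=\tau_{00}h_nZ_n+\tau_{01}V_n,\qquad Z_n'=\tau_{10}h_nZ_n+\tau_{11}V_n ,
\]
where $V_n$ collects the terms in which $f_\uparrow$ is occupied immediately to the right of $G_1$.
Eliminating $V_n$ and $Z'_n$ yields the exact recursion
\be
h_{n+1}=\frac{Z_n}{Z_{n+1}}\Bigl(\frac{\eL(1+|q|^2)+\eR(1+|p|^2)}{\eR|pq|}-h_n\det\tau\Bigr).
\label{hrec}
\ee
As $0\le h_n\le1$, the limit (\ref{current}) follows once we show that
\be
\frac{Z_n}{Z_{n-1}}=\frac{u^2\zeta}{mK^2}\,n^2\,\bigl(1+o(1)\bigr).
\label{ratio}
\ee

We prove (\ref{ratio}) and (\ref{state}) together, by treating the squared entries of $S_n$ as the
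weights of random words. Below, $C$ denotes positive constants that do not depend on $n$ or on the
word.

Expand $G_j=\sum\ket\nu\bra{\nu'}_j\,G^{\nu\nu'}$, with $G^{\nu\nu'}$ acting on the auxiliary site. An
entry of $S_n$ is labelled by a word $w$ of $n$ letters $w_j=\nu_j\nu_j'$. Its {\em heights} are
$k_j=\frac12\sum_{i\le j}(|\nu_i|-|\nu_i'|)$, where $|\nu|$ is the particle number. The entry vanishes
unless all $k_j\ge0$ and $k_n=0$, which we assume from now on.

After $j$ letters the auxiliary bra is a combination of the $\bra{\nu,k}$ with $k+|\nu|/2=k_j$, so the
index $k$ can be dropped. The entry is then $\pm m^{N/2}A(w)$, where by (\ref{Xk})
\be
A(w)=\bra0G^{w_1}X_{k_1}G^{w_2}\cdots X_{k_{n-1}}G^{w_n}\ket0,\qquad
X_k=X_0+2gk\ket+\bra-,
\label{A}
\ee
with $\ket+=\ket0+\ket2$, $\bra-=\bra2-\bra0$ and a constant $4\times4$ matrix $X_0$.

We call $00,22,20,02$ the {\em pair letters}. They are even operators, so the fermionic sign $\pm$
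depends only on the other letters. One has $G^{20}=r^2\ket0\bra2$ and $G^{02}=r^2\ket2\bra0$. On even
states, $G^{00}={\rm diag}(1,t^2)$, $G^{22}={\rm diag}(t^2,1)$,
$G^{\uparrow\uparrow}=G^{\downarrow\downarrow}=t$ and $G^{\uparrow\downarrow}=G^{\downarrow\uparrow}=0$.
The remaining letters are odd. Hence
\be
\bra-G^{\nu\nu'}\ket+=(\nu'-1)\,r^2\ \text{ for pair letters},\qquad
\bra-G^{\nu\nu'}\ket+=0\ \text{ otherwise.}
\label{select}
\ee
This selection rule is the origin of the pairing. We write ${\cal W}(w)=m^N|A(w)|^2$ and
${\mathbb P}_n={\cal W}/Z_n$, noting that $m^N=\prod_jm^{(|\nu_j|+|\nu_j'|)/2}$.

Two estimates of $A(w)$ are needed. For the first, factor $X_k=Y_kY_k'$, where
$Y_k=(\sqrt{2gk}\,\ket+,\ 1)$ is a $4\times5$ matrix and $Y_k'$ has the row $\sqrt{2gk}\,\bra-$ on top
of $X_0$. Then $A(w)$ is a fixed matrix element of $\prod_j(Y'_{k_{j-1}}G^{w_j}Y_{k_j})$. In each
factor the corner entry is given by (\ref{select}), and all other entries are $O(\sqrt{k_j+1})$. Since
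$2gr^2=-\ii ut$,
\be
|A(w)|\le C\prod_{j=1}^n\Bigl(|ut|\,k_j\,\chi(w_j)+C\sqrt{k_j+1}\Bigr),
\label{up}
\ee
where $\chi$ is the indicator of the pair letters.

For the second, let the letters at positions $j_-<j_+$ belong to $\{20,02\}$. Their matrices have rank
one. So $A(w)$ is the product of
\[
A_{\rm in}(w)=\bra-G^{w_{j_-}}X_{k_{j_-}}\cdots X_{k_{j_+-1}}G^{w_{j_+}}\ket+
\]
and two outer factors, which do not involve the letters strictly between $j_-$ and $j_+$. Suppose those
letters are all pair letters, and the heights in $A_{\rm in}$ are at least a large constant $k_*$. Then
\be
A_{\rm in}(w)=(\nu'_{j_+}-1)r^2\prod_{j=j_-}^{j_+-1}(-\ii ut)(\nu_j'-1)\,k_j\,
\exp\Bigl[\frac{\beta(w_j,w_{j+1})}{k_j}+O(k_j^{-2})\Bigr]
\label{prod}
\ee
for a fixed function $\beta$ of two letters. To see this, start from $\bra{\psi_{j_--1}}=\bra-$ and
write
\[
\bra{\psi_{j-1}}G^{w_j}X_{k_j}=2gk_j\bra{\psi_{j-1}}G^{w_j}\ket+\,\bra{\psi_j},\qquad
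\bra{\psi_j}=\bra-+\frac{\bra{\psi_{j-1}}G^{w_j}X_0}{2gk_j\bra{\psi_{j-1}}G^{w_j}\ket+}.
\]
For large $k_*$, induction and (\ref{select}) give $\bra{\psi_j}=\bra-+O(1/k_j)$. Replacing
$\bra{\psi_{j-1}}$ by $\bra-$ in the fraction therefore costs $O(k_j^{-2})$, and (\ref{prod}) follows.

We now compare ${\mathbb P}_n$ with a product measure. For $0<x<1$ define
\be
e^{-\xi}=m\tan^2\varphi,\qquad \Lambda=m+m^{-1}+2\cosh\xi,\qquad
\kappa=\frac{\sin\varphi\cos\varphi}{\varphi'}.
\ee
Equation (\ref{phi}) gives the first two of the following identities, and they imply the third:
\be
\xi'=-\frac2\kappa,\qquad \kappa^2\Lambda=\frac1{mK^2},\qquad \kappa'=\frac{2\sinh\xi}\Lambda .
\label{ode}
\ee
In particular $|\kappa'|<1$, and $\kappa(x)/\min(x,1-x)$ lies between two positive constants. Let
$\pi_x$ be the probability distribution on pair letters
\be
\pi_x(20)=\frac{e^\xi}\Lambda,\qquad \pi_x(02)=\frac{e^{-\xi}}\Lambda,\qquad
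\pi_x(22)=\frac m\Lambda,\qquad \pi_x(00)=\frac1{m\Lambda}.
\label{pi}
\ee
Its mean height step is $\kappa'(x)$, and it gives $\nu=2$ the probability $\cos^2\varphi(x)$.

Let $\xi_j,\Lambda_j,\pi_j$ be the values at $x=(j-\frac12)/n$. Put $b_j=2/(\xi_j-\xi_{j+1})$ for $j<n$,
and $b_n=1$. By (\ref{ode}) and the mean value theorem, $b_j=n\kappa(j/n)+O(1)$, and $b_j$ is comparable
to $\min(j,n+1-j)$. Moreover
\be
b_j^2\Lambda_j=\frac{n^2}{mK^2}\,e^{O(1/b_j)},\qquad
\sum_{j=1}^n\frac{2k_j}{b_j}=\sum_{j=1}^n\xi_j(k_j-k_{j-1}),
\label{parts}
\ee
the latter by summation by parts. We square (\ref{up}) and use $k^2\le b_j^2e^{2k/b_j-2}$ and
$(k+1)^{3/2}\le Cb_j^{3/2}e^{2k/b_j}$. With (\ref{parts}) and $|t|^2m=\zeta$ we obtain
\[
{\cal W}(w)\le C\prod_{j=1}^n\frac{u^2\zeta b_j^2}{e^2}\bigl(\chi(w_j)+Cb_j^{-1/2}\bigr)\,
m^{(|\nu_j|+|\nu_j'|)/2-1}\,e^{\xi_j(k_j-k_{j-1})}.
\]
Each factor now depends on a single letter. Normalizing the factors, and using
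$\sum_jb_j^{-1/2}=O(\sqrt n)$, gives
\be
{\cal W}(w)\le e^{O(\sqrt n)}\,{\cal B}_n\prod_{j=1}^n\tilde\pi_j(w_j),\qquad
{\cal B}_n=\Bigl(\frac{u^2\zeta n^2}{e^2mK^2}\Bigr)^n,
\label{dom}
\ee
where the $\tilde\pi_j=\pi_j+O(b_j^{-1/2})$ are probability distributions on all sixteen letters.

The matching lower bound is $Z_n\ge e^{-o(n)}{\cal B}_n$. Fix a small $\delta>0$ and keep only the
following words of pair letters. The first $\lfloor\delta n\rfloor$ letters are
$\lfloor n\kappa(\delta)\rfloor$ copies of $20$, followed by copies of $22$. The middle letters are
arbitrary, subject to $|k_j-n\kappa(j/n)|\le n^{2/3}$. The last $\lfloor\delta n\rfloor$ letters are
copies of $22$, followed by as many copies of $02$ as are needed to reach height zero. For large $n$
there is room for this, since $|\kappa'|<1$.

Apply (\ref{prod}) with $j_-=k_*$ and $j_+=n+1-k_*$. Up to signs and powers of $r$, the outer factors
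are products of the entries $2g(M-k)$ and $2gk$ with $1\le k<k_*$. They are nonzero constants because
$M$ is not real.

In the middle of the word $k_j/b_j\to1$ uniformly. In the end pieces, for $j<n$, this ratio lies between
positive constants independent of $\delta$. So the inequality $k_j^2\le b_j^2e^{2k_j/b_j-2}$ loses at
most $e^{C\delta n+o(n)}$ in total, and
\[
{\cal W}(w)\ge e^{-C\delta n-o(n)}\,{\cal B}_n\prod_j\pi_j(w_j).
\]
Since $\pi_j(w_j)\ge C^{-1}(b_j/n)^4$, the end pieces contribute at least $e^{-Cn\delta\ln(1/\delta)}$
to the product. The sum over the allowed middle pieces tends to one, by Hoeffding's inequality. Letting
$\delta\to0$ proves the lower bound.

It follows that ${\mathbb P}_n\le e^{o(n)}\prod_j\tilde\pi_j$. An event that is exponentially unlikely
for independent letters is thus exponentially unlikely under ${\mathbb P}_n$. By Hoeffding's inequality
there is a sequence $\epsilon_n\to0$ for which the following holds with probability tending to one: in
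every interval of sites, the number of occurrences of each letter is within $\epsilon_nn$ of the sum of
its probabilities $\pi_j$. We call such words {\em typical}. They have $k_j=n\kappa(j/n)+o(n)$ uniformly
in $j$.

A typical word might still contain $o(n)$ non-pair letters in the bulk. We show that, with probability
tending to one, it contains none. Fix $\delta>0$; constants may now depend on it. In a typical word of
nonzero weight, let $j_-$ and $j_+$ be the first and last positions of the letter $20$ in
$[\delta n/2,(1-\delta/2)n]$. For large $n$ they enclose $[\delta n,(1-\delta)n]$. The heights in
$A_{\rm in}$ are at least $n/C$, and the first and last of them are integers.

Expand each $X_{k_j}$ in $A_{\rm in}$ into the two terms of (\ref{A}), and let $D$ be the set of bonds
that carry $X_0$. The corresponding term has modulus at most $C(C/n)^{|D|}\prod_j|ut|k_j$, the product
running over the bonds of $A_{\rm in}$. By (\ref{select}) it vanishes unless every non-pair letter
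between $j_-$ and $j_+$ is adjacent to a bond of $D$.

Suppose there are such letters, and let $\ell\ge1$ be the least size of such a set $D$. There are then
at most $2\ell$ of these letters and at most $4\ell$ adjacent bonds, and $D$ must contain at least
$\ell$ of those bonds. Summing over $D$ gives
\[
|A_{\rm in}(w)|\le C\,2^{4\ell}(C/n)^\ell(1+C/n)^n\prod_j|ut|k_j .
\]
Replace each of these letters by $20$, $02$ or $22$, so that the heights between $j_-$ and $j_+$ become
$\lceil k_j\rceil$. The new word $\hat w$ has the same outer factors and obeys (\ref{prod}), and $m^N$
changes by at most $C^\ell$. Hence ${\cal W}(w)\le(C/n)^{2\ell}{\cal W}(\hat w)$. For given $\hat w$ and
$\ell$ there are at most $n^\ell16^{2\ell}$ words $w$. Their total probability is therefore at most
$\sum_{\ell\ge1}(C/n)^\ell=O(1/n)$.

Call a word {\em regular} if it is typical, has nonzero weight, and has only pair letters in
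$[\delta n,(1-\delta)n]$. We have shown that regular words have probability tending to one.

Now modify a regular word at a bounded number of positions in $[2\delta n,(1-2\delta)n]$. We allow
substitutions of pair letters that preserve the total height step, and the insertion or deletion of a
letter $22$. Formula (\ref{prod}) applies to both words, between two letters $20$ that enclose the
changes. Its total exponent changes by $O(1/n)$, since boundedly many terms change by $O(1/n)$ and all
others by $O(n^{-2})$. This gives the rule
\be
\frac{A(w^{\rm new})}{A(w)}=\bigl(1+O(1/n)\bigr)\,
\frac{\prod_j^{\rm new}(-\ii ut)(\nu'_j-1)k_j}{\prod_j(-\ii ut)(\nu'_j-1)k_j},
\label{rule}
\ee
with both products taken over the enclosed stretch. We apply it three times, with $\delta$ small enough.

First, exchange the letters at the sites $j_i$ of (b) with those at other distinct sites $j_i'$, where
$|j_i'-j_i|\le\epsilon n$. This shifts $O(\epsilon n)$ heights by $O(1)$, so it multiplies the weight of
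a regular word by $1+O(\epsilon)$. The exchange is an involution. Hence the joint laws of the letters at
$(j_i)$ and at $(j_i')$ differ by $O(\epsilon)+o(1)$. Averaging over the $j_i'$ turns the second law,
up to $o(1)$, into the mean of a product of empirical frequencies, and these are fixed by typicality.
Letting $n\to\infty$ and then $\epsilon\to0$ gives
\be
{\mathbb P}_n(w_{j_1}=y_1,\dots,w_{j_s}=y_s)\to\prod_{i=1}^s\pi_{x_i}(y_i).
\label{indep}
\ee

Second, let $j=\lfloor n/2\rfloor$. Deleting $w_j$ is a bijection from the words of length $n$ with
$w_j=22$ to the words of length $n-1$. If either word is regular, their weights have the ratio
$u^2\zeta m\,n^2\kappa(\frac12)^2(1+o(1))$. Summing over the regular words on each side in turn gives
two opposite inequalities, and so
\[
Z_n\,{\mathbb P}_n(w_j=22)=u^2\zeta m\,n^2\kappa(\tfrac12)^2Z_{n-1}\bigl(1+o(1)\bigr).
\]
By (\ref{indep}) the probability tends to $m/\Lambda(\frac12)$. With (\ref{ode}) this is (\ref{ratio}),
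and (a) is proved.

Third, take $O=\prod_i\ket{\nu_i}\bra{\tilde\nu_i}_{j_i}$; such operators span all $O$ in (b). If some
$\nu_i$ or $\tilde\nu_i$ is singly occupied, then $\ave O\to0$ by (\ref{indep}) and the Cauchy--Schwarz
inequality. If $O$ changes $N$, then $\ave O=0$. Both results agree with (\ref{state}).

Otherwise put $D_i=(\tilde\nu_i-\nu_i)/2$, so that $\sum_iD_i=0$. Then
$\ave O=Z_n^{-1}\sum_wm^N\overline{A(w)}A(\tilde w)$. Here $w$ runs over the words with first index
$\nu_i$ at each $j_i$, and $\tilde w$ has $\tilde\nu_i$ there instead. Irregular $w$ contribute $o(1)$,
again by Cauchy--Schwarz. For regular $w$ the signs in (\ref{rule}) are unchanged, and $k_j$ is shifted
by $\sum_{j_i\le j}D_i$. Using $1/\kappa=-\xi'/2$ we get, uniformly in $w$,
\[
\frac{A(\tilde w)}{A(w)}\to\exp\int\frac{\dd x}{\kappa(x)}\sum_{x_i<x}D_i
=\prod_ie^{D_i\xi(x_i)/2}=\prod_i\bigl(\cot\varphi(x_i)\bigr)^{D_i}.
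\]
By (\ref{indep}) this ratio is multiplied by $\cos^2\varphi(x_i)$ for each $\nu_i=2$ and by
$\sin^2\varphi(x_i)$ for each $\nu_i=0$. The result is (\ref{state}), and (b) is proved.

\medskip
It remains to prove (c). Equation (\ref{inter}) with $R=v$, and Eq.~(\ref{A}), hold for all admissible
complex $p,q$. The entries of $\hat\Omega$ do not change when empty sites are appended at either end.
They therefore define a matrix on configurations of a fixed number of particles on $\mathbb Z$.
Particles move only to the left, so products of such matrices involve finite sums, and restriction to
$[1,n]$ respects products. It suffices to prove (\ref{group}) on $\mathbb Z$.

Grade matrices by the total leftward displacement $d$; for a word, $d=2\sum_jk_j$. Each graded part of
$\hat\Omega$ has uniformly bounded entries, and boundedly many in each row and column, so it is a
bounded operator. Evaluating (\ref{inter}) between configurations far from the ends shows that
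$\hat\Omega$ commutes entrywise with $H_0$, from which we subtract the vacuum energy. Write
$H_0=H_++H_{\rm int}+H_-$, with degrees $1,0,-1$. The free hopping operators $H_\pm$ are bounded,
mutually adjoint and commuting, so $H_-$ is normal.

A single particle is moved by $d\ge1$ sites with amplitude
$-r^2t^{d-2}\omega^{-d}=\ii(p-q)(\ii p)^{d-1}$. In terms of the left shift $y$, the one-particle part of
$\hat\Omega(p,q)$ is thus the formal series
\be
\frac{1-\ii qy}{1-\ii py}.
\label{symbol}
\ee
If all particles are more than $d$ sites apart, then in degree $d$ the auxiliary site carries only one
particle at a time, and each particle is moved independently according to (\ref{symbol}). The same is
true of a product of two such operators, with the product of the two series.

The three products in (\ref{group}) have the same series. Let $Q$ be the difference of two of them, and
suppose that $Q_d$ is its lowest nonzero graded part. Then $Q_d=Q_dP_d$, where $P_d$ projects on the
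configurations having two particles at distance at most $d$.

The degree $d-1$ part of $[H_0,Q]=0$ reads $[H_-,Q_d]=0$. By Fuglede's theorem \cite{fuglede}, a bounded
operator commuting with a bounded normal operator also commutes with its adjoint. So $Q_d$ commutes with
the free evolution $U_\lambda=e^{-\ii\lambda(H_++H_-)}$. For any configuration $\psi$,
\[
\|Q_d\psi\|=\|Q_dU_\lambda\psi\|\le\|Q_d\|\,\|P_dU_\lambda\psi\|.
\]
The state $U_\lambda\psi$ is an antisymmetrized product of normalized one-particle wave functions. Their
amplitudes are Bessel functions of argument $2\lambda$, which tend to zero uniformly in the site as
$\lambda\to\infty$. Hence $\|P_dU_\lambda\psi\|\to0$ and $Q_d=0$, a contradiction. This completes the
proof. \hfill$\Box$

\medskip
We add some remarks on the consequences and the scope of the theorem.

(i) For the driving of Ref.~\cite{prosen}, $\eL=\eR=\varepsilon$ and $\mL=\mR=0$, one has $m=1$ and
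$\varphi=\pi x/2$. For $j\ne j'$ with $j/n\to x$ and $j'/n\to x'$,
\be
n^2J_n\to\frac{\pi^2}{u^2}\Bigl(\varepsilon+\frac4\varepsilon\Bigr),\qquad
\ave{N_j}\to1+\cos\pi x,\qquad
\ave{\eta_j^+\eta_{j'}^-}\to\tfrac14\sin\pi x\,\sin\pi x' .
\ee
In the standard gauge the pair correlation carries the sign $(-1)^{j-j'}$, so the pairs condense at
momentum $\pi$.

(ii) In general $\ave{N_j}\to2\cos^2\varphi(x)=2\,{\rm cn}^2(Kx\,|\,1-m^2)$. This is the cosine profile
if and only if $m=1$, that is, $|\mL|/\eL=|\mR|/\eR$. The density at the middle of the chain tends to
$2m/(1+m)$, so the boundary potentials can set it to any value in $(0,2)$.

(iii) The limit (\ref{state}) depends on neither the size nor the sign of $u\ne0$, and singly occupied
sites are absent from it. The limits are taken at fixed couplings. We do not obtain a rate of
convergence, and we do not claim these limits for the drivings in (d).

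(iv) At finite $n$ the state in (a) is that of Refs.~\cite{prosen,pp}; the form (\ref{GX}) allows it to
be checked by hand. It reads $\rho_\infty\propto\hat\Omega\,\zeta^N\hat\Omega^\dagger$, with
$\hat\Omega$ triangular and of unit diagonal, and such a factorization is unique. After the gauge and
Jordan--Wigner transformations and a change of energy unit, $\hat\Omega$ therefore equals the transfer
operator of those works at all physical couplings. These fill an open subset of the two complex
parameters of Ref.~\cite{pp}, in which that operator is a polynomial. So (c) proves the commutativity
conjectured there and observed for small $n$ in Ref.~\cite{prosen}. It also gives the inverse,
$\hat\Omega(p,q)^{-1}=\hat\Omega(q,p)$.

In conclusion, a source and a sink of single electrons drive a long Hubbard chain into an $\eta$-paired
state whose current and bulk correlations can be computed exactly. The asymptotic argument does not
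diagonalize a transfer matrix. It rests on the linear growth of the auxiliary matrices and on their
rank-one leading term, so it may carry over to other matrix product steady states with this structure.
The thermodynamic limit of the two superconducting drivings in (d) remains open.

\end{document}
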